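\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\def\p{\partial}
\def\bp{\bar\partial}
\def\f{\varphi}
\def\C{\mathbb C}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{A classification of vortices of the complex sine-Gordon~II equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all solutions of the complex sine-Gordon~II equation on the plane whose modulus tends
to one at infinity. Those of degree $d$ are given by a closed formula in Schur polynomials and
are parametrized by $S^1\times\C^{|d|}$. This solves the Brezis--Merle--Rivi\`ere
classification problem, in every degree, for this integrable counterpart of the
Ginzburg--Landau equation.
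\end{abstract}

\section{Introduction}

The problem of describing all vortices of the Ginzburg--Landau equation
$\Delta\psi+(1-|\psi|^2)\psi=0$ on the plane goes back to Brezis, Merle and Rivi\`ere
\cite{bmr}. They proved that the integral of $(1-|\psi|^2)^2$, when finite, is determined by
the degree $d$ of $\psi$ at infinity. Each degree contains a radial solution, and the question
is whether it contains any others (see \cite{brezis}). Local minimizers are radial
\cite{mir,san}. Non-radial configurations of vortices and antivortices were proposed in \cite{os}.

The Ginzburg--Landau equation has an integrable counterpart with the same potential. It is the
complex sine-Gordon~II equation of Getmanov \cite{get},
\begin{equation}\label{csg}
\Delta\psi+\frac{\bar\psi\,(\psi_x^2+\psi_y^2)}{2-|\psi|^2}
+\frac12\,(1-|\psi|^2)(2-|\psi|^2)\,\psi=0,
\end{equation}
the Euler--Lagrange equation of the functional
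\begin{equation}\label{energy}
\int\left(\frac{|\nabla\psi|^2}{1-|\psi|^2/2}+\frac12(1-|\psi|^2)^2\right)dx\,dy .
\end{equation}
By a {\it solution} we always mean a smooth function of $z=x+iy\in\C$ with $|\psi|^2<2$ that
satisfies (\ref{csg}) on the whole plane. A {\it vortex} is a solution with $|\psi|\to1$ as
$z\to\infty$. Its degree is its winding number on large circles.

Barashenkov and Pelinovsky \cite{bp} found the radial vortices of (\ref{csg}) in closed form.
For the other complex sine-Gordon model, that of Pohlmeyer, Lund and Regge, non-radial
multivortices were constructed in \cite{bsa}. Symmetry breaking for the complex sine-Gordon
equation is also the subject of the recent preprint \cite{cglyy}. We have not compared its
solutions with ours, and we claim no priority for the existence of non-radial vortices. Our
concern is the {\it completeness} of the list. For the real elliptic sine-Gordon equation, a
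completeness theorem for solutions of finite Morse index was proved by Liu and Wei \cite{lw}.
For (\ref{csg}), to our knowledge, a complete list of vortices was not known in any non-zero degree.

In this paper we give the list in all degrees. No symmetry, stability or rate of decay is
assumed.

Let $n\geq0$ and $t=(t_1,t_3,\ldots,t_{2n-1})\in\C^n$. Define polynomials $s_k$ in $z$ by
\begin{equation}\label{sk}
\exp\left(\zeta\lambda+t_3\lambda^3+\cdots+t_{2n-1}\lambda^{2n-1}\right)
=\sum_{k\geq0}s_k\lambda^k,\qquad \zeta=\frac z2+t_1,
\end{equation}
and put $s_k=0$ for $k<0$. For a partition $\nu$, let $s_\nu=\det(s_{\nu_i-i+j})$ be the Schur
polynomial. We write $\nu\subset j\times k$ if $\nu$ has at most $j$ parts, each at most $k$.
For $\nu\subset n\times n$, the partition $(n,\nu_1,\nu_2,\ldots)$ is denoted by $(n,\nu)$. Set
\begin{equation}\label{psin}
\tau_{j,k}=\sum_{\nu\subset j\times k}|s_\nu|^2,\qquad
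\psi_n(z;t)=\frac{1}{\sqrt{\tau_{n,n}\,\tau_{n+1,n}}}
\sum_{\nu\subset n\times n}s_{(n,\nu)}\,\overline{s_\nu}\,.
\end{equation}
The empty partition is included, so that $\tau_{j,k}\geq1$ and $\psi_0=1$.

\begin{theo}\label{main}
Each $\psi_n(z;t)$ is a vortex of degree $n$. For an arbitrary solution $\psi$ of
{\rm(\ref{csg})} the following conditions are equivalent:

\smallskip
$(A)$ $|\psi|\to1$ as $z\to\infty$.

\smallskip
$(B)$ $\int_\C(1-|\psi|^2)^2\,dx\,dy<\infty$.

\smallskip
$(C)$ Either $\psi$ or $\bar\psi$ equals $e^{i\gamma}\psi_n(z;t)$ for some $n\geq0$,
$\gamma\in\mathbb R$ and $t\in\C^n$.

\smallskip\noindent
The integral in $(B)$ then equals $4\pi n^2$. The map
$(e^{i\gamma},t)\mapsto e^{i\gamma}\psi_n(\,\cdot\,;t)$ is a bijection of $S^1\times\C^n$ onto the
set of vortices of degree $n$.
\end{theo}

The first two cases of (\ref{psin}) reduce to
\[
\psi_1=\frac{\zeta}{\sqrt{1+|\zeta|^2}}\,,\qquad
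\psi_2=\frac{\zeta^2/2+\bar\zeta\,(\zeta^3/12-t_3)}
{\sqrt{1+|\zeta|^2+|\zeta|^4/2+|\zeta^3/3-t_3|^2+|\zeta|^2|\zeta^3/12-t_3|^2}}\,.
\]
For $t=0$ these are the solutions of \cite{bp}. For $t_3\neq0$ the function $\psi_2$ has three
zeros at the vertices of an equilateral triangle, and a zero of index $-1$ at its center. This
is the pattern formed by the roots of the first two Adler--Moser polynomials \cite{am}.

Call $\psi$ {\it invariant} under a rotation of the plane if the rotation multiplies $\psi$ by a
constant, and {\it radial} if it is invariant under all rotations about some point.

\begin{cor}\label{sym}
Every vortex of degree $\pm1$ is radial. Let $m\geq2$. A non-radial vortex of degree $d$ which is
invariant under a rotation of order $m$ exists if and only if $m$ is odd and $m\leq 2|d|-1$.
\end{cor}

Throughout the paper
\[
\p=\p_x-i\p_y,\qquad \bp=\p_x+i\p_y,
\]
so that $\p\bp=\Delta$ and $\p\zeta=1$. The classification rests on a pointwise bound, in the
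spirit of Modica's estimate for scalar equations \cite{mod}, which needs no condition at infinity.

\begin{theo}\label{grad}
Every solution of {\rm(\ref{csg})} satisfies
\begin{equation}\label{M}
M:=1-|\psi|^2-\frac{4|\p\psi|^2}{(2-|\psi|^2)^2}\geq0 .
\end{equation}
If equality holds at one point, then $\psi=e^{i\gamma}\psi_0$ or $\psi=e^{i\gamma}\psi_1$.
\end{theo}

The function $M$ is the potential of a linear Schr\"odinger equation $(\Delta+M)w=0$, and this
one equation takes the place of the Lax pair. In Section 2 we show that a solution
$\psi\not\equiv0$ determines a two-dimensional space of zero modes $w$, and that each non-zero
element of the space gives back a solution of (\ref{csg}). Up to phase, these solutions form a
projective line, which we call the {\it pencil} of $\psi$. Inequality (\ref{M}) keeps all of them
away from the singularity $|\psi|^2=2$ of the equation.

In Section 3 we verify that $\psi_n$ is a solution, and we show that the pencil of
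$\bar\psi_{n-1}$ consists of $\bar\psi_{n-1}$ and the $\psi_n$ with all values of $t_{2n-1}$. In
Section 4 we prove that the pencil of any solution of degree $n\geq1$ satisfying $(B)$ contains
one of degree $1-n$. The implication $(B)\Rightarrow(C)$ follows by induction. The implication
$(A)\Rightarrow(B)$ is an energy estimate and is given in the Appendix.

\section{The auxiliary Schr\"odinger operator}

For a smooth function $\psi$ with $|\psi|^2<2$, put
\[
U=1-|\psi|^2,\qquad \f=\frac{2\,\p\psi}{1+U},\qquad M=U-|\f|^2 .
\]
Since $\psi_x^2+\psi_y^2=\p\psi\,\bp\psi$, we have
\[
\bp\f=\frac2{1+U}\left(\Delta\psi+\frac{\bar\psi\,\p\psi\,\bp\psi}{1+U}\right)+\frac12|\f|^2\psi .
\]
Hence (\ref{csg}) is equivalent to the system
\begin{equation}\label{sys}
\p\psi=\left(1-\tfrac12|\psi|^2\right)\f,\qquad \bp\f=\left(\tfrac12|\f|^2-U\right)\psi .
\end{equation}
For a solution, (\ref{sys}) gives $\bp(\bar\psi\f)=|\f|^2-U|\psi|^2=U^2-M$. This function is
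real. Therefore there is a positive function $h$ on $\C$, unique up to a constant factor, with
\begin{equation}\label{h}
\p\ln h=\bar\psi\f,\qquad \Delta\ln h=U^2-M .
\end{equation}
The function $\bar\psi$ is also a solution. We denote the functions attached to it by
$\f^*,M^*,h^*$. The identity
\begin{equation}\label{dU}
\p U=-\tfrac12(1+U)(\bar\psi\f+\psi\f^*)
\end{equation}
shows that
\begin{equation}\label{hh}
h\,h^*\,(1+U)^2={\rm const}.
\end{equation}

Now let $M$ be any smooth real function on $\C$. A smooth function $w\not\equiv0$ will be called
{\it admissible} for $M$ if there is a smooth function $h>0$ such that, with $v=\p w$,
\begin{equation}\label{adm}
\Delta w+Mw=0,\qquad \p h=\bar w\,v,\qquad |w|^2+|v|^2=(1-M)\,h .
\end{equation}

\begin{lem}\label{l1}
If $\psi\not\equiv0$ is a solution, then $w=\psi\sqrt h$ is admissible for the function $M$ in
{\rm(\ref{M})}.
\end{lem}
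\begin{proof}
From (\ref{sys}) and (\ref{h}) we get $\p w=\f\sqrt h$ and
$\bp(\f\sqrt h)=(|\f|^2-U)\psi\sqrt h=-Mw$. The second equation in (\ref{adm}) is (\ref{h}),
and the third is the definition of $M$.
\end{proof}

\begin{lem}\label{l2}
If $M$ has an admissible function $w$, then $M\geq0$. If $M$ vanishes at one point, then
$M\equiv0$ and $w$ is a polynomial in $z$ of degree at most one.
\end{lem}
\begin{proof}
Put $N=1-M\geq0$. On the open set $\{N>0\}$, where $(w,v)\neq(0,0)$, put $\ell=\p\ln N$.
Applying $\p$ to the third equation in (\ref{adm}) and using the first two, we find
\[
w\left(\overline{\bp w}-\ell\bar w\right)+\bar v\,(\p v-\ell v)=0 .
\]
Hence on this set there is a smooth function $Q$ with
\begin{equation}\label{Q}
\bp w=\bar\ell w-\bar Qv,\qquad \p v=\ell v+Qw .
\end{equation}
We also have $\p w=v$ and $\bp v=-Mw$. Equating the mixed derivatives of $w$ and of $v$, and
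using $\p M=-N\ell$, we obtain
\[
Kw+\bar Lv=0,\qquad Kv-Lw=0,
\]
where $K=\Delta\ln N-|Q|^2+M$ and $L=\ell-\bp Q-\bar\ell Q$. The function $K$ is real, and the
determinant $K^2+|L|^2$ of this system must vanish. Thus
\begin{equation}\label{gauss}
\Delta\ln N=N-1+|Q|^2 .
\end{equation}

We now use the classical comparison argument of Ahlfors. Suppose $N(0)>0$. The function
$N\,(R^2-|z|^2)^2$ attains its maximum over the disc $|z|\leq R$ at an interior point. There
the Laplacian of its logarithm is non-positive, and (\ref{gauss}) gives
$N-1\leq8R^2(R^2-|z|^2)^{-2}$. So the maximum is at most $R^4+8R^2$, and $N(0)\leq1+8R^{-2}$.
Both $R$ and the choice of the origin are arbitrary. Hence $N\leq1$.

By (\ref{gauss}), $\Delta\ln N\geq\ln N$. By the strong maximum principle the closed set
$\{N=1\}$ is open. If it is not empty, then $N\equiv1$ and $\ell=Q=0$, and (\ref{Q}) becomes
$\bp w=0$, $\p^2w=0$.
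\end{proof}

Lemmas \ref{l1} and \ref{l2} prove Theorem \ref{grad}. Indeed, in the case of equality
$w=c_1z/2+c_0$ and $h=|w|^2+|c_1|^2$. We also get the converse of Lemma \ref{l1}.

\begin{cor}\label{conv}
If $w$ and $h$ satisfy {\rm(\ref{adm})}, then $\psi=w/\sqrt h$ is a solution of {\rm(\ref{csg})}.
The functions $M$ and $h$ are those attached to $\psi$ by {\rm(\ref{M})} and {\rm(\ref{h})}.
\end{cor}
\begin{proof}
Put $\f=v/\sqrt h$. Then (\ref{adm}) gives $\p\ln h=\bar\psi\f$ and $M=1-|\psi|^2-|\f|^2$, and
then (\ref{sys}). By Lemma \ref{l2}, $|\psi|\leq1$.
\end{proof}

Equation (\ref{csg}) is an analytic elliptic system, so $\psi$, $M$, $h$ and $w$ are real
analytic. In particular $w\neq0$ on a dense set, and by (\ref{adm}) an admissible function
determines $M$, $h$ and $\psi$. Two admissible functions are proportional if and only if their
solutions differ by a constant phase factor.

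\medskip\noindent{\bf Pencils of solutions.}
Let $w$ be admissible for $M$, and put $\sigma=w/h$, $p=v/h$. Then $\bar\sigma w=1-U$ and
$\bar pv=U-M$, and (\ref{adm}) gives
\begin{equation}\label{dirac}
\p\sigma=Up,\qquad \bp p=-U\sigma .
\end{equation}
It follows that $\bp(\bar\sigma^2)+\p(\bar p^2)=0$. Hence there is a function $\xi$ on $\C$,
unique up to an additive constant, such that
\begin{equation}\label{xi}
\p\xi=-\bar\sigma^2,\qquad \bp\xi=\bar p^2 .
\end{equation}

\begin{lem}\label{l3}
For every solution $\xi$ of {\rm(\ref{xi})}, the function $\tilde w=\xi w+\bar p$ is admissible for
$M$, with
\begin{equation}\label{tilde}
\tilde v=\xi v-\bar\sigma,\qquad \tilde h=h|\xi|^2+h^{-1}.
\end{equation}
The functions $w$ and $\tilde w$ are linearly independent.
\end{lem}
\begin{proof}
By (\ref{dirac}) and (\ref{xi}),
\begin{align*}
\p\tilde w&=\xi v-(1-U)\bar\sigma-U\bar\sigma=\tilde v,\\
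\bp\tilde v&=-M\xi w+(U-M)\bar p-U\bar p=-M\tilde w,\\
\p\tilde h&=|\xi|^2\bar wv-\bar\xi\bar w\bar\sigma+\xi pv-p\bar\sigma=\overline{\tilde w}\,\tilde v .
\end{align*}
The vectors $(w,v)$ and $(\bar p,-\bar\sigma)$ of $\C^2$ are orthogonal, and their squared lengths
are $(1-M)h$ and $(1-M)h^{-1}$. This gives the third equation in (\ref{adm}). Finally,
$\tilde wv-w\tilde v=1-M\not\equiv0$.
\end{proof}

Geometrically, (\ref{dirac}) is the Dirac equation of the Weierstrass representation of the
surface $(\xi,h^{-1})$ in the upper half-space, and (\ref{tilde}) is the effect of an inversion
centered on the boundary plane. Such inversions are Moutard transformations of the Dirac
operator \cite{taim}. The content of the lemma is that they preserve equation (\ref{csg}).

Denote by $E(w)$ the two-dimensional space spanned by $w$ and $\tilde w$. Adding a constant to
$\xi$ adds a multiple of $w$ to $\tilde w$. Hence $E(w)$ is well defined, and {\it all} its
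non-zero elements are admissible for $M$. This property characterizes $E(w)$.

\begin{lem}\label{l4}
Suppose that $w$ and all the functions $w_1+cw$, $c\in\C$, are admissible for $M$. Then $w$ and
$w_1$ form a basis of $E(w)$.
\end{lem}
\begin{proof}
Admissible functions are non-zero, so $w$ and $w_1$ are independent. On a disc where $w\neq0$,
define functions $\eta$ and $\kappa$ by
\[
w_1=\eta w+\kappa\bar p,\qquad v_1:=\p w_1=\eta v-\kappa\bar\sigma .
\]
By the third equation in (\ref{adm}), the function attached to $w_1+cw$ is
$h_c=h|\eta+c|^2+|\kappa|^2h^{-1}$. Compare the coefficients of $\bar c$, of $c$ and of $1$ in the
identity $\p h_c=\overline{(w_1+cw)}\,(v_1+cv)$. This gives, in turn,
\[
\p\eta=-\kappa\bar\sigma^2,\qquad \bp\eta=\kappa\bar p^2,\qquad \p|\kappa|^2=0 .
\]
The second of these equations and (\ref{dirac}) imply $\bp v_1=-Mw_1-\bar\sigma\,\bp\kappa$, so
$\bp\kappa=0$. A holomorphic function of constant modulus is constant. Hence $\kappa$ and
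$\eta-\kappa\xi$ are constants, and on the disc $w_1$ is a linear combination of $w$ and
$\tilde w$. By analyticity the same relation holds on $\C$.
\end{proof}

The {\it pencil} of a solution $\psi\not\equiv0$ is the set of solutions given by the non-zero
elements of $E(\psi\sqrt h)$. Lemma \ref{l4} shows that $E(w')=E(w)$ for each non-zero
$w'\in E(w)$. This proves the following statement.

\begin{cor}\label{pencil}
If $\tilde\psi$ belongs to the pencil of $\psi$, then the pencils of $\psi$ and $\tilde\psi$
coincide.
\end{cor}

\section{Explicit solutions}

The potentials $M$ of the solutions (\ref{psin}) come from totally isotropic curves, as in
Calabi's construction of minimal two-spheres in $S^{2n}$ \cite{cal}. We derive below the few facts
about such curves that we need.

Let $e_0,\ldots,e_{2n}$ be an orthonormal basis of $\C^{2n+1}$. The Hermitian product
$\la\ ,\ \ra$ is linear in the first argument. Define a shift $S$, an antiunitary involution
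$J$ and a symmetric bilinear form by
\[
Se_k=e_{k+1},\quad Se_{2n}=0,\qquad Je_k=(-1)^{n+k}e_{2n-k},\qquad (u,u')=\la u,Ju'\ra .
\]
The operator $S$ is skew with respect to the bilinear form. Therefore this form is preserved by
$G=\exp(\zeta S+t_3S^3+\cdots+t_{2n-1}S^{2n-1})$. The vectors
\[
g_j=Ge_j=\sum_k s_{k-j}\,e_k
\]
are holomorphic in $z$, and $\p g_j=Sg_j=g_{j+1}$. Let $F_j$ be the span of $g_0,\ldots,g_{j-1}$,
and let $f_j$ be the component of $g_j$ in the Hermitian complement $F_j^\perp$. We have
$\p f_j-f_{j+1}\in F_{j+1}\cap F_j^\perp$ and $\bp f_j\in F_j\cap F_{j-1}^\perp$. Differentiation
of $\la f_j,f_j\ra$ and of $\la f_j,f_{j-1}\ra=0$ then gives the usual equations
\begin{equation}\label{frenet}
\p f_j=f_{j+1}+(\p\ln\|f_j\|^2)\,f_j,\qquad \bp f_j=-\frac{\|f_j\|^2}{\|f_{j-1}\|^2}\,f_{j-1}.
\end{equation}

The annihilator of $F_j$ for the bilinear form is $F_{2n+1-j}$. Hence
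\begin{equation}\label{flag}
F_j^\perp=JF_{2n+1-j}.
\end{equation}
In particular $Jf_n$ is a unimodular multiple of $f_n$. Since $(f_n,f_n)=(g_n,g_n)=1$ and
$(f_n,Jf_n)=\|f_n\|^2$, the vector $\Phi=f_n$ satisfies $J\Phi=\Phi$ and $\|\Phi\|=1$. We obtain
an orthogonal decomposition
\begin{equation}\label{dec}
\C^{2n+1}=F_n\oplus\C\Phi\oplus JF_n,
\end{equation}
in which $F_n$ and $JF_n$ are isotropic. By (\ref{frenet}),
\begin{equation}\label{Phi}
\Delta\Phi+M_n\Phi=0,\qquad M_n=\|f_{n+1}\|^2 .
\end{equation}
For $n=0$ we have $\Phi=e_0$ and $M_0=0$. Finally, put
\[
e=e_{2n}=g_{2n},\qquad a=\la\Phi,e\ra,\qquad Z_j={\rm dist}(e,F_j)^2 .
\]
The functions $Z_j$ are positive for $j\leq2n$.

\begin{lem}\label{l5}
The functions $w=\bar a$ and $h=Z_n$ satisfy {\rm(\ref{adm})} with $M=M_n$.
\end{lem}
\begin{proof}
For $n=0$ we have $w=h=1$. Let $n\geq1$, and let $D_j$ be the Gram determinant of
$g_0,\ldots,g_{j-1}$. Since $\la Su,Su'\ra=\la u,u'\ra-\la u,e\ra\la e,u'\ra$, the Gram determinant
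of $g_1,\ldots,g_j$ equals $D_jZ_j$.

The vectors $g_1,\ldots,g_j$ span the hyperplane $F_{j+1}\cap e_0^\perp$ of $F_{j+1}$. We have
$e_0=\pm Je$, so by (\ref{flag}) the projection of $e_0$ to $F_{j+1}$ has squared length
$Z_{2n-j}$. As $\la g_0,e_0\ra=1$, the squared distance from $g_0$ to the hyperplane is
$1/Z_{2n-j}$. Hence
\[
\|f_j\|^2=\frac{D_{j+1}}{D_j}=\frac{Z_j}{Z_{2n-j}}\,,\qquad\text{and so}\qquad
M_n=\frac{Z_{n+1}}{Z_{n-1}}=\frac1{\|f_{n-1}\|^{2}}\,.
\]
Put $b=\la f_{n-1},e\ra$. By (\ref{frenet}), $v=\p\bar a=-M_n\bar b$. We have
$Z_n-Z_{n+1}=|a|^2$ and $Z_{n-1}-Z_n=M_n|b|^2$. Therefore
\[
|w|^2+|v|^2=Z_n-Z_{n+1}+M_n(Z_{n-1}-Z_n)=(1-M_n)Z_n .
\]
Let $\Pi$ be the orthogonal projection onto $F_n$. By (\ref{frenet}),
$(\p\Pi)u=M_n\la u,f_{n-1}\ra\Phi$. Since $Z_n=1-\la\Pi e,e\ra$, we get
$\p Z_n=-M_n\bar b\,a=\bar wv$. The first equation in (\ref{adm}) follows from (\ref{Phi}).
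\end{proof}

\begin{lem}\label{l6}
We have $\psi_n=a/\sqrt{Z_n}$. This function is a vortex of degree $n$.
\end{lem}
\begin{proof}
The Pl\"ucker coordinates of $\Omega_j=g_0\wedge\cdots\wedge g_{j-1}$ are the polynomials $s_\nu$
with $\nu\subset j\times(2n+1-j)$. Since $\|\Phi\|=1$, we find
\begin{gather*}
D_n=D_{n+1}=\tau_{n+1,n},\qquad D_nZ_n=\|\Omega_n\wedge e\|^2=\tau_{n,n},\\
D_n\,a=\la\Omega_{n+1},\Omega_n\wedge e\ra=\sum_{\nu\subset n\times n}s_{(n,\nu)}\overline{s_\nu}.
\end{gather*}
This proves the formula. The polynomial $s_\nu$ has degree $|\nu|$ in $\zeta$. Its leading
coefficient is the inverse of the product of the hook lengths of $\nu$ \cite[Ch.~I]{mac}, and so is
positive. For large $z$ each sum in (\ref{psin}) is dominated by its largest partition. Hence
$\psi_n=(z/|z|)^n+O(|z|^{-1})$. By Lemma \ref{l5} and Corollary \ref{conv}, $\bar\psi_n$ is a
solution, and then so is $\psi_n$.
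\end{proof}

\begin{lem}\label{l7}
Let $n\geq1$ and $t'\in\C^{n-1}$. The pencil of $\overline{\psi_{n-1}(z;t')}$ consists of the
functions
\[
e^{i\gamma}\,\overline{\psi_{n-1}(z;t')}\qquad\text{and}\qquad e^{i\gamma}\psi_n(z;t',t_{2n-1}),
\qquad \gamma\in\mathbb R,\ \ t_{2n-1}\in\C .
\]
\end{lem}
\begin{proof}
We mark by a prime the objects constructed from $n-1$ and $t'$, and write $M'=M_{n-1}$. Identify
$\C^{2n-1}$ with the span of $e_1,\ldots,e_{2n-1}$ by $e'_k=e_{k+1}$. Then $J$ restricts to $J'$,
and the orthogonal projection $\pi$ onto this subspace takes $g_{j+1}$ to $g'_j$.

Write $\Phi'=\sum_{j=0}^{n-1}c_jg'_j$, where $c_{n-1}=1$, and lift this vector to
\[
g=\sum_{j=0}^{n-1}c_jg_{j+1}=\Phi'+\omega e,\qquad \omega=\sum_{j=0}^{n-1}c_js_{2n-1-j}.
\]
The parameter $t_{2n-1}$ enters $\omega$ only as an additive term of $s_{2n-1}$. Moreover,
$c_0=\la\Phi',e'_0\ra=(-1)^{n-1}\overline{a'}$, because $J\Phi'=\Phi'$. Thus
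\begin{equation}\label{affine}
\omega=\omega_0+(-1)^{n-1}t_{2n-1}\,\overline{a'},
\end{equation}
where $\omega_0$ does not depend on $t_{2n-1}$. Since $\bp c_{n-1}=0$, the vector $\Delta g+M'g$
lies in the span of $g_1,\ldots,g_n$, on which $\pi$ is injective. Its image under $\pi$ is zero
by (\ref{Phi}). Hence
\begin{equation}\label{om}
\Delta\omega+M'\omega=0 .
\end{equation}

Next we express $\omega$ through $a$. The vector $u=g-\Phi$ lies in $F_n$. Both $\Phi$ and $\Phi'$
are fixed by $J$, so $u-Ju=\omega e-\bar\omega Je$. The first two components of this equality in
(\ref{dec}) are
\[
u=\omega\,\Pi e-\bar\omega\,\Pi Je,\qquad \omega\bar a=\bar\omega a .
\]
Write $e=\Pi e+\bar a\Phi+e''$ with $e''\in JF_n$. Then $(\Phi,e)=\bar a$, and $(e,e)=0$ gives
$(\Pi e,e)=(\Pi e,e'')=-\bar a^2/2$. Also $(\Pi Je,e)=\|\Pi Je\|^2=\|e''\|^2=Z_{n+1}$. The vector
$g$ has no $e_0$-component. Therefore
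\[
0=(g,e)=\bar a-\tfrac12\,\omega\bar a^2-\bar\omega Z_{n+1}
=\bar a-\bar\omega\left(\tfrac12|a|^2+Z_{n+1}\right),
\]
that is, $\omega=2a/(Z_n+Z_{n+1})$.

For the solution $\psi_n$ we have $U=Z_{n+1}/Z_n$, and $h^*=Z_n$ by Lemma \ref{l5}. By (\ref{hh})
we may take $h=4Z_n/(Z_n+Z_{n+1})^2$. Then $\psi_n\sqrt h=\omega$. So $\omega$ is admissible and
gives the solution $\psi_n$, and by (\ref{om}) its potential is $M'$. This holds for every
$t_{2n-1}$. The function $\overline{a'}$ is also admissible for $M'$, and gives
$\bar\psi_{n-1}$. By (\ref{affine}) and Lemma \ref{l4}, the functions $\overline{a'}$ and $\omega_0$
form a basis of $E(\overline{a'})$. Each element of this space is a multiple of $\overline{a'}$ or
of one of the functions (\ref{affine}).
\end{proof}

\section{Lowering the degree}

In the next two lemmas $\psi$ is a solution satisfying $(B)$. By Theorem \ref{grad}, applied to
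$\psi$ and $\bar\psi$,
\begin{equation}\label{small}
|\f|^2\leq U\leq1,\qquad |\f^*|^2\leq U .
\end{equation}
Hence $U$ is Lipschitz. Being square integrable, it tends to zero at infinity, and so do $\f$ and
$\f^*$. Thus $(B)$ implies $(A)$, and $\psi$ has a degree $d$.

The first formula of the following lemma is the analogue of the quantization theorem of
\cite{bmr}.

\begin{lem}\label{l8}
We have
\[
\int U^2=4\pi d^2,\qquad \int M=4\pi d(d-1),\qquad \ln h=(2d+o(1))\ln|z|\quad\text{as } z\to\infty .
\]
\end{lem}
\begin{proof}
From (\ref{h}) and (\ref{hh}),
\[
M+M^*=2U^2+2\Delta\ln(1+U).
\]
Multiply this by a cutoff function $\rho(z/R)$, integrate, and let $R\to\infty$. The contribution
of the last term tends to zero, because $U\to0$. Since $M,M^*\geq0$, both functions are
integrable, and $\int(M+M^*)=2\int U^2$. Put $F=U^2-M$ and $\int F=4\pi\delta$. Then
$\int(U^2-M^*)=-4\pi\delta$.

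The function $F$ is bounded and integrable, so its Cauchy transform tends to zero at infinity. We
have $\bp(\bar\psi\f)=F$ and $\bar\psi\f\to0$. By Liouville's theorem,
\begin{equation}\label{cauchy}
\p\ln h=\bar\psi\f=\frac1{2\pi}\int\frac{F(z')}{z-z'}\,dx'dy',\qquad
\ln h={\rm const}+\frac1{2\pi}\int\ln\frac{|z-z'|}{1+|z'|}\,F(z')\,dx'dy' .
\end{equation}
In the last integral the disc $|z-z'|\leq1$ contributes $o(\ln|z|)$. Outside this disc the
logarithm is at most $\ln(2+|z|)$ in absolute value. By dominated convergence,
$\ln h=(2\delta+o(1))\ln|z|$.

Let $\mathcal A$ be the annulus $1<|z|<2$. The norm of $(z-c)^{-1}-z^{-1}$ in $L^1(\mathcal A)$ is
bounded in $c$, and tends to zero as $c\to0$. So (\ref{cauchy}) and its analogue for $\bar\psi$
give, as $R\to\infty$,
\begin{equation}\label{blow}
R\,(\bar\psi\f)(Rz)\to\frac{2\delta}z,\qquad R\,(\psi\f^*)(Rz)\to-\frac{2\delta}z
\qquad\text{in }L^1(\mathcal A).
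\end{equation}
Let $\chi$ be the multivalued argument of $\psi$ near infinity. Then
$\bar\psi\f-\psi\f^*=4i|\psi|^2(1+U)^{-1}\p\chi$. Hence $R\,(\p\chi)(Rz)$ tends in
$L^1(\mathcal A)$ to $-i\delta/z=\delta\,\p\arg z$. Averaging $\oint d\chi=2\pi d$ over the
circles of radii between $R$ and $2R$, we get $\delta=d$.

It remains to compute $I=\int U^2$. Put $T=(1+U)\f\f^*$. From (\ref{sys}) and (\ref{dU}),
\[
\bp T=-U(1+U)(\bar\psi\f+\psi\f^*)=\p(U^2).
\]
Let $\mathcal B$ be the Beurling transform, the principal value convolution with $-1/(\pi z^2)$.
It is bounded on $L^2$ and is of weak type $(1,1)$ \cite[Ch.~II]{stein}. The function
$T-\mathcal B(U^2)$ is entire. Since $T\to0$ at infinity and $\mathcal B(U^2)\in L^2$, it is zero
by the mean value property. Therefore $R^2T(Rz)$ is the Beurling transform of $R^2U^2(Rz)$.

Split the latter function into its parts inside and outside the disc $|z|<1/2$. The transform of
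the first part tends to $-I/(\pi z^2)$ uniformly on $\mathcal A$. The second part tends to zero in
$L^1$, so its transform tends to zero in measure. On the other hand, by (\ref{blow}),
$R^2T(Rz)\to-4d^2/z^2$ in measure on $\mathcal A$. Hence $I=4\pi d^2$, and
$\int M=I-4\pi d$.
\end{proof}

\begin{lem}\label{l9}
If $d=n\geq1$, then the pencil of $\psi$ contains a solution which satisfies $(B)$ and has degree
$1-n$.
\end{lem}
\begin{proof}
By (\ref{adm}), (\ref{xi}) and Lemma \ref{l8},
\[
|\p\xi|+|\bp\xi|=(1-M)h^{-1}\leq|z|^{-2n+o(1)} .
\]
Since $2n>1$, integration along rays and circles shows that $\xi$ has a limit at infinity. Choose
the additive constant so that the limit is zero. Then $|\xi|\leq|z|^{1-2n+o(1)}$, and
(\ref{tilde}) gives
\begin{equation}\label{growth}
\ln\tilde h\leq(2-2n+o(1))\ln|z| .
\end{equation}
Let $\tilde\psi=\tilde w/\tilde h^{1/2}$ and $\tilde U=1-|\tilde\psi|^2$. Let $m(R)$ be the mean
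value of $\ln\tilde h$ on the circle $|z|=R$. The solutions $\psi$ and $\tilde\psi$ have the same
potential $M$. So by (\ref{h}),
\[
2\pi R\,m'(R)=\int_{|z|<R}(\tilde U^2-M).
\]
As $M$ is integrable, the right side has a limit in $(-\infty,+\infty]$. By (\ref{growth}) this
limit is at most $4\pi(1-n)$. Therefore
\[
\int\tilde U^2\leq4\pi n(n-1)+4\pi(1-n)=4\pi(n-1)^2 .
\]
Thus $\tilde\psi$ satisfies $(B)$. Let $\tilde d$ be its degree. By Lemma \ref{l8}, applied to
$\tilde\psi$, the limit above equals $4\pi\tilde d$, and $\int\tilde U^2=4\pi\tilde d^{\,2}$. So
$\tilde d\leq1-n$ and $\tilde d^{\,2}\leq(n-1)^2$, which forces $\tilde d=1-n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{l6} gives the first statement and $(C)\Rightarrow(A)$. The implication
$(A)\Rightarrow(B)$ is Lemma \ref{l10} below. The value of the integral was found in Lemma
\ref{l8}.

Let $\psi$ satisfy $(B)$. Passing to $\bar\psi$ if necessary, we may assume that its degree is
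$n\geq0$. We show by induction on $n$ that $\psi=e^{i\gamma}\psi_n(z;t)$ for a unique pair
$(e^{i\gamma},t)$. If $n=0$, then $U\equiv0$ by Lemma \ref{l8}, and $\psi$ is a constant of
modulus one by (\ref{small}).

Let $n\geq1$, and let $\tilde\psi$ be the solution given by Lemma \ref{l9}. Its complex conjugate
has degree $n-1$. By induction, $\tilde\psi$ equals $\overline{\psi_{n-1}(z;t')}$ up to a constant
phase factor. By Corollary \ref{pencil}, $\psi$ belongs to the pencil described in Lemma
\ref{l7}. Since $n\neq1-n$, it follows that $\psi=e^{i\gamma}\psi_n(z;t',t_{2n-1})$.

Conversely, for any such representation the pencil of $\psi$ is the one in Lemma \ref{l7}. Up to
phase it has exactly one member of degree $1-n$. By induction this member determines $t'$. The
functions (\ref{affine}) with different $t_{2n-1}$ are not proportional, because $\omega_0$ and
$\overline{a'}$ are independent. Hence $\psi$ determines $t_{2n-1}$, and then $e^{i\gamma}$.
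\end{proof}

\begin{proof}[Proof of Corollary \ref{sym}]
It is enough to consider $\psi_n$ with $n=|d|$. A translation changes only $t_1$, so we may take
the center of rotation to be the origin. The polynomial $s_\nu$ is homogeneous of weight $|\nu|$
if $z$ has weight one and $t_k$ has weight $k$. Hence, for $|\epsilon|=1$,
\[
\psi_n(\epsilon z;t)=\epsilon^n\,\psi_n(z;\epsilon^{-1}t_1,\epsilon^{-3}t_3,\ldots).
\]
By uniqueness of the parameters, $\psi_n$ is invariant under $z\mapsto\epsilon z$ if and only if
$\epsilon^kt_k=t_k$ for $k=1,3,\ldots,2n-1$. In particular, $\psi_n$ is radial about some point if
and only if $t_k=0$ for all $k\geq3$. A non-radial vortex invariant under a rotation of order
$m$ therefore exists exactly when $m$ divides one of the numbers $3,5,\ldots,2n-1$.
\end{proof}

\section{Appendix}

\begin{lem}\label{l10}
Every vortex satisfies condition $(B)$.
\end{lem}
\begin{proof}
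By Theorem \ref{grad}, applied to $\psi$ and $\bar\psi$, we have $\nabla\psi\to0$ at infinity. For
$|z|\geq R_0$, with $R_0$ large, write $\psi=\sqrt2\,\sin\alpha\;e^{i\chi}$. Then $\alpha\to\pi/4$,
and the single-valued fields $\nabla\alpha$ and $\nabla\chi$ tend to zero. The integrand of
(\ref{energy}) is twice $|\nabla\alpha|^2+P(\alpha)|\nabla\chi|^2+W(\alpha)$, where
$P=\tan^2\alpha$ and $W=\frac14\cos^22\alpha$. So (\ref{csg}) takes the form
\begin{equation}\label{polar}
{\rm div}(P\nabla\chi)=0,\qquad 2\Delta\alpha=P'|\nabla\chi|^2+W' .
\end{equation}
The functions $\eta=\p_x\alpha$ and $k=\p_x\chi$ tend to zero at infinity and satisfy
\[
{\rm div}(P\nabla k+P'\eta\nabla\chi)=0,\qquad
\Delta\eta=P'\,\nabla\chi\cdot\nabla k+\tfrac12\left(P''|\nabla\chi|^2+W''\right)\eta .
\]
For a constant $c$ put $Y_c=\eta\nabla\eta+(k-c)(P\nabla k+P'\eta\nabla\chi)$. The divergence $q$
of $Y_c$ does not depend on $c$. Since $P\to1$, $W''\to2$ and $\nabla\chi\to0$,
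\[
q=(1+o(1))\left(|\nabla\eta|^2+\eta^2+|\nabla k|^2\right)\qquad\text{as }z\to\infty .
\]
Increasing $R_0$, we may assume that $q\geq0$ and that $|Y_c|\leq C_c\sqrt q$ for each $c$.

Let $H(R)$ be the integral of $q$ over $R_0<|z|<R$. The divergence theorem gives
$H\leq C+C(RH')^{1/2}$. If $H$ were unbounded, we would have $H'/H^2\geq1/(C'R)$ for large $R$.
This is impossible, since only the left side is integrable at infinity. So $q$ is integrable.
Consequently $RH'(R)\to0$ along a sequence $R\to\infty$, and along this sequence the flux of $Y_c$
through the circle $|z|=R$ tends to zero.

It follows that $I(R)=\int_{|z|>R}q$ is minus the flux of $Y_c$ through $|z|=R$, for every $c$. Take
$c$ to be the mean value of $k$ on this circle. By Wirtinger's inequality, the $L^2$ norm of $k-c$
on the circle is at most $R$ times that of the tangential derivative of $k$. Hence, for large $R$,
\[
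I(R)\leq\left(\tfrac12+o(1)\right)R\int_{|z|=R}q\ \leq\ -\tfrac23\,R\,I'(R),
\]
and therefore $I(R)\leq CR^{-3/2}$.

Let $k_R$ be the mean value of $k$ on the annulus $\mathcal A_R=\{R<|z|<4R\}$. The
Sobolev--Poincar\'e inequality gives
\[
\left(R^{-2}\int_{\mathcal A_R}|k-k_R|^4\right)^{1/4}\leq C\,\|\nabla k\|_{L^2(\mathcal A_R)}
\leq CR^{-3/4}.
\]
The annuli $\mathcal A_R$ and $\mathcal A_{2R}$ overlap, so $|k_R-k_{2R}|\leq CR^{-3/4}$. Since
$k_R\to0$, we get $|k_R|\leq CR^{-3/4}$ and $\int_{\mathcal A_R}k^4\leq C/R$. Thus $k\in L^4$ and
$\nabla\eta\in L^2$ near infinity.

The same argument applies to the derivatives in $y$. Hence $|\nabla\chi|^2$ and $\Delta\alpha$ are
square integrable near infinity. By (\ref{polar}), so is $W'=-\sin2\alpha\cos2\alpha$. Since
$\sin2\alpha\to1$, the function $1-|\psi|^2=\cos2\alpha$ is square integrable.
\end{proof}

\end{document}
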